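\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{On singular Poisson structures with non-reductive linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Si une alg\`ebre de Lie poss\`ede un syst\`eme complet de Casimirs polynomiaux
dont le c\^one nul est g\'en\'eriquement r\'egulier, et si son diviseur pfaffien
est r\'eduit, toute structure de Poisson holomorphe formellement lin\'earisable
ayant cette partie lin\'eaire est holomorphiquement lin\'earisable.
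\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Suppose that a Lie algebra has a complete system of polynomial Casimirs whose
null cone is generically regular, and that its Pfaffian divisor is reduced. We
prove that every formally linearizable holomorphic Poisson structure with this
linear part is holomorphically linearizable. This contains Conn's theorem, and
applies to the Euclidean, Poincar\'e and Takiff algebras. More generally, we
prove convergent normalization for quasi-homogeneous models of this kind and for
their multiples by formal Casimirs. No Diophantine condition is needed.
\end{abstract}

\section{Introduction}

A germ of holomorphic {\bf Poisson structure} at $0\in\C^n$ is a holomorphic
bivector field $\pi$ whose bracket $\{u,v\}=\pi(du,dv)$ satisfies the Jacobi
identity. By Weinstein's splitting theorem \cite{Wei}, only the germs with
$\pi(0)=0$ have to be classified. The linear part of such a germ is the
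Lie--Poisson structure on the dual of a Lie algebra $\g$. Formal normalization is
an algebraic matter, governed by the spaces $H^2(\g,S^k\g)$. The analytic problem
is to decide when it can be carried out by convergent series.

Conn \cite{Conn} proved that $\pi$ is holomorphically linearizable when $\g$ is
semisimple, and Zung \cite{Z1} extended this to a holomorphic Levi decomposition.
Linearization is also known for the sum of a semisimple algebra and a line
\cite{Mol}, for sums of copies of $\mathfrak{aff}(1)$ \cite{DM}, and for
$\mathfrak{aff}(n)$ \cite{DZ}. For an abelian algebra acting diagonally on an
abelian ideal, small divisors appear. Dufour and Zhitomirskii \cite{DZh}, then
Stolovitch \cite{Sto2}, obtained holomorphic normal forms in this case under a
Diophantine condition. Stolovitch allows resonances, provided that the formal
normal form is completely integrable in the sense of \cite{Sto1}.

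The estimates in these works come from a reductive subalgebra, through its
Casimir operator or its eigenvalues. They give no general control of the brackets
inside the nilpotent radical. For the Euclidean algebra
$\mathfrak{so}_n\ltimes\C^n$, for instance, the Levi decomposition linearizes all
brackets except those of two translations. As far as we know, it was open whether
formal linearizability implies holomorphic linearizability in this case.

We show that convergence follows from two conditions on the geometry of the
coadjoint orbits. No reductive subalgebra is used, and the cohomology may be
infinite dimensional. The main point is a bound for the cohomological equation
which is polynomial in the degree (Proposition \ref{estimate}). We fibre the
symplectic leaves by algebraic curves, and fix the Hamiltonian gauge along these
curves. What remains is a linear differential system of finite type, with the
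Casimirs as parameters. Its entire solutions are polynomial by the algebraic de
Rham theorem, and this yields the bound.

Casimirs also underlie Zung's geometric approach to the semisimple case
\cite{Z2}. The module $W$ below is a variant of the modules of Brieskorn
\cite{Bri} and Greuel \cite{Gre}. The use of relative de Rham cohomology for
normal forms is in the spirit of Vey \cite{Vey}. The final iteration is the
order-doubling scheme of Bruno \cite{Bru} and Conn.

\subsection{Notations}

The coordinates $z_1,\dots,z_n$ have positive integer weights $w_i$, and
$E=\sum w_iz_i\partial/\partial z_i$. A tensor $\psi$ is {\bf homogeneous of
degree $k$} if $L_E\psi=k\psi$. For a Lie algebra, all weights are $1$. We denote
by $C^j$ the module of polynomial $j$-vector fields, so that $C^0=\C[z]$. The
letters $c$ and $N$ denote constants which do not depend on the degrees, and may
change from line to line. A point is {\bf very general} if it lies outside a
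suitable countable union of proper algebraic subsets.

We use Grothendieck's theorem \cite{Gro}: on a smooth complex affine variety, the
inclusion of algebraic forms into holomorphic forms induces an isomorphism in de
Rham cohomology.

\subsection{The Poisson complex}

Let $\pi_0\neq0$ be a homogeneous polynomial Poisson structure of degree $e$.
From now on, brackets are those of $\pi_0$. Put $H_u=\{u,\cdot\}$. A
{\bf Casimir} is a function $f$ with $H_f=0$. For forms, put
$$(v\,du_1\wedge\dots\wedge du_j)^\sharp=v\,H_{u_1}\wedge\dots\wedge H_{u_j}.$$
The Poisson differential is $\partial u=H_u$ on functions and
$\partial X=L_X\pi_0$ on vector fields. If $\eta$ is a $1$-form and $f$ a
Casimir, then
\begin{equation}\label{rules}
\partial(vX)=v\,\partial X+H_v\wedge X,\qquad
\partial(\eta^\sharp)=(d\eta)^\sharp,\qquad
\iota_{df}\partial X=-H_{X(f)}.
\end{equation}
In particular $\partial$ is linear over the Casimirs. It therefore acts on
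sections of $T\C^n$ defined only along a level set of Casimirs.

\section{Setting and first reductions}

Let $m=2l$ be the generic rank of $\pi_0$, and let $q=n-m$.
{\bf We make the following hypotheses (H).}
\begin{enumerate}
\item[(H1)] There are non-constant homogeneous polynomial Casimirs
$f_1,\dots,f_q$ such that the {\bf regular} points of $\cN=\{f=0\}$ are dense in
$\cN$. A point is regular if $\pi_0$ has rank $m$ and
$df_1\wedge\dots\wedge df_q\ne0$ there.
\item[(H2)] The greatest common divisor $p$ of the coefficients of
$\pi_0^{\wedge l}$ has no multiple factor.
\end{enumerate}
Condition (H1) is empty when $q=0$, and $p$ may be constant. Condition (H2) is
first used in Lemma \ref{curve}.

By (H1), $\cN$ has pure dimension $m$, and its non-regular points form a cone of
smaller dimension. Let $\ell$ be a common multiple of the weights. The
homogeneous polynomials of degree $\ell$ have no common zero except $0$. Choose
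general ones $x_1,\dots,x_{m-1},t$, and put
$$\Phi=(f,x):\C^n\to\C^{n-1},\qquad \Gamma_0=\Phi^{-1}(0).$$
By Bertini's theorem, every point of the curve $\Gamma_0\setminus\{0\}$ is
regular, $\Phi$ is a submersion there, and $t$ does not vanish there.

Write $y_i$ for $f_i$ regarded as a variable. Put $A=\C[y]$, $B=\C[y,x]$ and
$\m=(y,x)\subset B$. Since $(f,x,t)$ is a homogeneous system of parameters, each
$C^j$ is a free $B[t]$-module of finite rank. Moreover
$C^0/\m C^0=\C[\Gamma_0]$, because a generically reduced complete intersection is
reduced.

Fix a homogeneous basis $(b_i)$ of each $C^j$ over $B[t]$, containing $1$ when
$j=0$. Given positive {\bf radii} $r$ for $y$ and $R$ for $x$, define
$$\Big\|\sum c_{\alpha\beta ki}\,y^\alpha x^\beta t^kb_i\Big\|
=\sum|c_{\alpha\beta ki}|\,r^\alpha R^\beta .$$
We have $\|a\psi\|\le\|a\|\|\psi\|$ for $a\in B[t]$. Products and contractions
are bounded bilinear maps, and $B$-linear maps between free $B$-modules of finite
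rank are bounded. By the chain rule, $\partial/\partial z_i$ has norm $O(k)$ in
degree $k$. A formal series with homogeneous components $\psi_k$ converges if and
only if $\|\psi_k\|$ grows at most exponentially. Indeed, a monomial in $z$ of
degree $k\geq 1$ has norm at most $c^k$, and $\psi_k$ is bounded by
$c^k\|\psi_k\|$ on the unit polydisc.

For $C=C^j$, let $\bar C$ be the complex span of the $t^kb_i$, graded by degree.
Thus $C=B\otimes\bar C$ and $\bar C\simeq C/\m C$. Put
$F_MC=B\otimes\bar C_{\le M}$, a free $B$-module of finite rank. Let $\tau_M$ be
the projection onto $B\otimes\bar C_{>M}$ with kernel $F_MC$.

Let $\delta u$ be the Pfaffian of the matrix of brackets of
$u,x_1,\dots,x_{m-1}$. Expanding along the first row gives a homogeneous
polynomial $1$-form $\gamma$ such that
$$\delta u=\gamma(H_u).$$
The derivation $\delta$ kills $B$, so it is tangent to the fibres of $\Phi$. It
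has no zero on $\Gamma_0\setminus\{0\}$, where it is therefore a non-vanishing
multiple of $E$. On $C^0$ and $C^1$, put
$\cL=\iota_\gamma\partial+\partial\iota_\gamma$. Then $\cL=\delta$ on $C^0$, and
(\ref{rules}) gives
\begin{equation}\label{leib}
\cL(vX)=\delta(v)X+v\,\cL X .
\end{equation}
So $\cL$ is $B$-linear. It is homogeneous, say of degree $\kappa$.

\begin{lemm}\label{big}
Let $C=C^0$ or $C^1$. The map $\bar C_k\to\bar C_{k+\kappa}$ induced by $\cL$ is
bijective for large $k$. There are $M_0$ and $\varepsilon_0>0$ such that, if
$M\ge M_0$ and all radii are at most $\varepsilon_0$, then
$$\|\tau_MX\|\le c\,\|\tau_{M+\kappa}\cL X\|\qquad(X\in C).$$
\end{lemm}

\begin{proof}
Write $\cL=\cL_0+\cL_1$, where both maps are $B$-linear,
$\cL_0\bar C\subset\bar C$ and $\cL_1\bar C\subset\m C$. By (\ref{leib}),
\begin{equation}\label{ti}
\cL(t^iv)=t^{i-1}\big(i\,\delta(t)v+t\,\cL v\big).
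\end{equation}
Neither $t$ nor $\delta(t)$ vanishes on $\Gamma_0\setminus\{0\}$. So
multiplication by either of them on $C/\m C$ is injective with finite dimensional
cokernel, hence bijective from each degree $k\ge k_0$ onto the corresponding
degree. Multiplication by $t$ is an isometry. Apply (\ref{ti}) modulo $\m$ to $v$
of degree in $[k_0,k_0+\ell)$. For large $i$ the term $i\,\delta(t)v$ dominates.
Hence, for large $k$, the map $\cL_0:\bar C_k\to\bar C_{k+\kappa}$ is bijective
and $\|\cL_0v\|\ge c_1k\|v\|$, with $c_1>0$.

If all radii are at most $\varepsilon\le1$, then (\ref{ti}) applied to the $b_i$
gives $\|\cL_1v\|\le c_2\varepsilon k\|v\|$ on $\bar C_k$. The constants
$c_1,c_2$ do not depend on the radii.

Since $\cL$ is $B$-linear and homogeneous, it maps $F_MC$ into $F_{M+\kappa}C$.
So we may assume that $X=\sum_{k>M}X_k$ with $X_k\in B\otimes\bar C_k$. Then
$$\|\tau_{M+\kappa}\cL X\|\ge\|\cL_0X\|-\|\cL_1X\|
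\ge(c_1-c_2\varepsilon)\sum k\|X_k\|.\qedhere$$
\end{proof}

\begin{lemm}\label{split}
There is a free graded $B$-submodule $W\subset C^0$ of finite rank such that
$$C^0/B\oplus W\longrightarrow C^0,\qquad(u,w)\mapsto\delta u+w$$
is bijective. For large $M$, there is a free graded $B$-module $G$ such that
$$F_MC^1=G\oplus BH_{x_1}\oplus\dots\oplus BH_{x_{m-1}}.$$
\end{lemm}

\begin{proof}
On $\C[\Gamma_0]$, the kernel of $\delta$ is that of $E$, namely $\C$. Its
cokernel is finite dimensional by Lemma \ref{big}. Take homogeneous elements of
$\bar C^0$ giving a basis of this cokernel, and let $W$ be their $B$-span. Our
map is then a map of free graded $B$-modules, bounded below, which is bijective
modulo $\m$. It is bijective by the graded Nakayama lemma. The fields $H_{x_j}$
are independent along $\Gamma_0\setminus\{0\}$, hence independent modulo $\m$. So
they extend to a homogeneous basis of any $F_MC^1$ containing them.
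\end{proof}

\begin{lemm}\label{casimir}
Let all radii be at most $\varepsilon_0$. If $u\in C^0$ is homogeneous of degree
$k\ge1$, there is $a\in A$, homogeneous of degree $k$, with
$\|u-a\|\le ck^2\|H_u\|$. In particular, $A$ is the algebra of all polynomial
Casimirs.
\end{lemm}

\begin{proof}
Write $u=\tau_Mu+u_1+u_0$, where $u_0\in B$ is the coefficient of the basis
element $1$. Lemma \ref{big} gives $\|\tau_Mu\|\le c\|H_u\|$. Hence
$\|\delta u_1\|\le ck\|H_u\|$. By Lemma \ref{split}, $u_1$ is recovered from
$\delta u_1\in F_{M+\kappa}C^0$ by a fixed $B$-linear map, so
$\|u_1\|\le ck\|H_u\|$. Therefore
$H_{u_0}=\sum(\partial u_0/\partial x_j)H_{x_j}$ has norm at most
$ck^2\|H_u\|$. By Lemma \ref{split} again, so has each
$\partial u_0/\partial x_j$. Take $a=u_0|_{x=0}$.
\end{proof}

\begin{lemm}\label{curve}
The rank of $\pi_0$ is $m$ wherever $p\ne0$ and $f$ is a submersion. Moreover,
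there is a dense Zariski open set $V\subset\operatorname{Spec}B$ over which
$\Phi$ is smooth, with the following property. Take a point of $V$, closed or
not, with residue field $K$. Let $\Gamma$ be its fibre, and
$\Gamma^\circ=\Gamma\setminus\{p=0\}$. Then $\Gamma^\circ$ is connected and dense
in $\Gamma$, and the map
$$K[\Gamma^\circ]/K\oplus(W\otimes_BK)\longrightarrow K[\Gamma^\circ],\qquad
(u,w)\mapsto\delta u+w$$
is bijective.
\end{lemm}

\begin{proof}
Where $f$ is a submersion, $\pi_0^{\wedge l}/p$ is a section of the line bundle
$\wedge^m\ker df$. It vanishes on no divisor, hence nowhere.

By generic smoothness and (H2), we may choose $V$ so that $\Phi$ is smooth over
$V$ and the scheme $\{p=0\}$ is \'etale over $V$. Then the zeros of
$\delta|_\Gamma$ are those of $p|_\Gamma$, and they are simple. So $\delta$
preserves the exact order of a pole at each of these points, and acts bijectively
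on $K[\Gamma^\circ]/K[\Gamma]$. With $\Gamma$ in place of $\Gamma^\circ$, the
bijectivity claimed is Lemma \ref{split} tensored with $K$. The claim follows.
Finally $\Gamma^\circ$ is connected, since the kernel of $\delta$ is $K$.
\end{proof}

\section{Main results}

In the following statements, $\pi_0$ is a homogeneous Poisson structure
satisfying (H), and $\pi$ is a germ of holomorphic Poisson structure at
$0\in\C^n$. All diffeomorphisms fix the origin.

\begin{theo}\label{th1}
If $\hat\phi^*\pi=\pi_0$ for some formal diffeomorphism $\hat\phi$, then
$\phi^*\pi=\pi_0$ for some germ of holomorphic diffeomorphism $\phi$. One can
choose $\phi$ to agree with $\hat\phi$ to any given finite order.
\end{theo}

We say that a Lie algebra satisfies (H) if its Lie--Poisson structure does.
Recall that $\g$ is formally (resp.\ analytically) {\bf non-degenerate} if every
formal (resp.\ holomorphic) Poisson structure with linear part $\g$ is
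linearizable in the same category.

\begin{coro}\label{cor}
Let $\g$ satisfy (H). A holomorphic Poisson structure with linear part $\g$ is
holomorphically linearizable if and only if it is formally linearizable. In
particular, if $\g$ is formally non-degenerate, it is analytically
non-degenerate.
\end{coro}

The next theorem allows infinitely many resonant terms. Its hypothesis plays the
role of Bruno's condition (A), and of the integrability condition of \cite{Sto2}.

\begin{theo}\label{th2}
Suppose that $\hat\phi^*\pi=\hat a(f_1,\dots,f_q)\,\pi_0$, where $\hat\phi$ is a
formal diffeomorphism and $\hat a$ a formal series with $\hat a(0)=1$. Then there
are a germ of holomorphic diffeomorphism $\phi$ and a convergent series $a$,
agreeing with $\hat\phi$ and $\hat a$ to any given finite order, such that
$$\phi^*\pi=a(f_1,\dots,f_q)\,\pi_0 .$$
\end{theo}

\begin{prop}\label{examples}
Hypotheses (H) are stable under products, and under adding variables with zero
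brackets. They hold for:
\begin{enumerate}
\item the semisimple Lie algebras $\mathfrak s$ and all Takiff algebras
$\mathfrak s\otimes\C[\epsilon]/(\epsilon^{k+1})$;
\item the Euclidean algebras $\mathfrak e(d)=\mathfrak{so}_d\ltimes\C^d$,
$d\ge2$;
\item the Lie algebras whose Pfaffian is non-zero and has no multiple factor,
such as $\mathfrak{aff}(d)$;
\item the Jacobian brackets
$\{u,v\}=\det\partial(f_1,\dots,f_{n-2},u,v)/\partial z$, where the $f_i$ are
homogeneous and define a reduced surface, whose singularities need not be
isolated.
\end{enumerate}
\end{prop}

\begin{proof}
The stability is clear. For a perfect Lie algebra, (H1) implies (H2). Indeed $p$
is a semi-invariant, hence a Casimir. If it were not constant, it would vanish on
$\cN$ by Lemma \ref{casimir}, against (H1).

1. For $\mathfrak s$, take the basic invariants. By Kostant \cite{Kos}, their
null cone is irreducible, and the principal nilpotent elements are regular
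points. The dual of the Takiff algebra is the space of $k$-jets of curves in
$\mathfrak s^*$. The jets of the basic invariants give $q$ Casimirs, and a jet
based at a regular point is regular \cite{RT}. Their null cone is the jet scheme
of the nilpotent cone, which is irreducible \cite{EF}.

2. Write the points of the dual as $(J,v)\in\wedge^2\C^d\oplus\C^d$. By Ra\"is'
formula \cite{Rais}, the corank at $(J,v)$ is the codimension of the orbit of $v$
plus the corank at the restriction of $J$ to the stabilizer of $v$. Thus
$q=\lceil d/2\rceil$. For $0\le j<q$, take the Casimir
$f_j=\langle J^j\wedge v,J^j\wedge v\rangle$, replaced by $J^j\wedge v$ if
$2j+1=d$. We check (H1) by induction, the cases $d=1,2$ being immediate.

Let $d\ge3$. The set $\{v=0\}$ has codimension $d>q$, so it contains no component
of $\cN$. The non-zero isotropic vectors form one orbit. So we may take $v=e_+$
in a Witt decomposition $\C e_+\oplus\C^{d-2}\oplus\C e_-$. Write
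$J\equiv J'+v'\wedge e_-$ modulo $e_+\wedge\C^d$. Then $(J',v')$ represents the
restriction of $J$ to the stabilizer $\mathfrak e(d-2)$. For $j\ge1$,
$f_j(J,e_+)$ is a non-zero constant times $f_{j-1}(J',v')$. So $(J,e_+)$ lies in
$\cN$ exactly when $(J',v')$ lies in the null cone of $\mathfrak e(d-2)$, and it
is regular when $(J',v')$ is. This gives (H1). Finally, $\mathfrak e(d)$ is
perfect for $d\ge3$, and $p=1$ for $d=2$.

3. Here $q=0$. The Pfaffian of $\mathfrak{aff}(d)$ is, up to a constant, the
irreducible polynomial $\det(v,Jv,\dots,J^{d-1}v)$ in a matrix $J$ and a vector
$v$.

4. Condition (H1) is the assumption. Suppose that $f$ had rank less than $q$
along a hypersurface, necessarily homogeneous. The fibres of $f$ on it would have
dimension at least $m$, so it would contain a component of $\cN$. Hence $p=1$.
\end{proof}

\begin{rem}
Corollary \ref{cor} deduces the analytic linearization theorems of
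\cite{Conn,DM,DZ}, and that of \cite{Mol} for a semisimple algebra plus a line,
from their formal counterparts. The formal hypothesis cannot be dropped in
general, since $\mathfrak e(3)$ is degenerate \cite{DZ}. Our theorems do not
contain those of \cite{DZh,Sto2}. Most algebras considered there have too few
polynomial Casimirs for (H1), and small divisors do occur for them.
\end{rem}

\begin{rem}
The results hold for real analytic structures and real diffeomorphisms, provided
that the complexification of $\pi_0$ satisfies (H). This covers the Poincar\'e
algebra. Indeed $A$ is then stable under conjugation, so $f,x,t$ and the bases
can be chosen real, and one takes real parts in Lemma \ref{casimir} and
Proposition \ref{estimate}. In particular, for these algebras, an analytic
Poisson structure which is $C^\infty$ linearizable is analytically linearizable.
\end{rem}

\section{Linear differential systems with parameters}

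This section does not involve Poisson structures. Let $P:B^a\to B^{a'}$ be a
matrix of differential operators in the variables $x$, with coefficients in
$B=\C[y,x]$. We write $P_y$ for the operator obtained by fixing $y$.

\begin{prop}\label{system}
Assume that:
\begin{enumerate}
\item[(i)] for very general $(y,x)$, the formal power series solutions of
$P_yu=0$ centred at $x$ form a finite dimensional space;
\item[(ii)] for very general $y$, every entire solution of $P_yu=0$ is
polynomial.
\end{enumerate}
Then there are radii $(r,R)$ and constants $c,N$ with the following property. For
each $u\in B^a$ of degree at most $k$, $k\geq 1$, there is $u'\in B^a$ with
$$Pu'=Pu,\qquad\|u'\|\le ck^N\|Pu\|.$$
\end{prop}

We need an inequality of Remez type.

\begin{lemm}\label{remez}
Let $\vartheta\not\equiv0$ be a complex-valued real analytic function on a torus
$S=\{|y_i|=r_i\}$. Then $\sup_S|v|\le ck^N\sup_S|\vartheta v|$ for every
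polynomial $v(y)$ of degree at most $k$.
\end{lemm}

\begin{proof}
By compactness, there is $N$ such that the $N$-jet of $\vartheta$ vanishes
nowhere. By Taylor's formula, the maximum of $|\vartheta|$ on any ball of small
radius $\varepsilon$ in $S$ is at least $\varepsilon^N/c$. By Bernstein's
inequality, $|v|\ge\frac12\sup_S|v|$ on some ball of radius $1/(ck)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
{\it Step 1: reduction to a connection.}
Let $\Bbbk\subset\C$ be a countable field containing the coefficients of $P$, and
let $K=\Bbbk(y,x)$. Let $\mathcal M$ be the quotient of
$K\langle\partial/\partial x\rangle^a$ by the left submodule generated by the
rows of $P$. Evaluation at a very general point embeds $K$ in $\C$. The formal
solutions at this point are then the linear forms on $\C\otimes_K\mathcal M$. By
(i), $\mathcal M$ has finite dimension $s$ over $K$.

Choose a basis of $\mathcal M$ among the partial derivatives of the components of
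$u$, and let $U$ be the vector of these derivatives. We obtain identities, valid
for all $u$,
\begin{equation}\label{pfaff}
u=G_0U+D_0Pu,\qquad\frac{\partial U}{\partial x_j}=G_jU+D_jPu .
\end{equation}
The $G_j$ are matrices and the $D_j$ are differential operators in $x$, with
coefficients in $B[1/\Delta]$ for some polynomial $\Delta\neq0$. This is the
usual Pfaffian form of a system of finite rank \cite[\S1.4]{SST}. The system
$\partial U/\partial x_j=G_jU$ is integrable. After enlarging $\Delta$, its local
solutions off $\{\Delta=0\}$ correspond bijectively to those of $P_yu=0$.

It follows that the $A$-module $\mathcal K=\ker P\subset B^a$ has rank $g\le s$.
Let $\sigma_1,\dots,\sigma_g\in\mathcal K$ be independent, and let $\mu$ bound
their degrees in $x$. Let $J$ be the truncation to degree at most $\mu$ in $x$.
Then $JB^a$ is a free $A$-module of finite rank containing $\mathcal K$. The
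quotient is torsion free, since $P$ is $A$-linear. So $\mathcal K$ is the kernel
of an $A$-linear map $Q$ from $JB^a$ to a free $A$-module of finite rank.

\medskip
{\it Step 2: choice of the radii.}
Let $\Delta_0(y)$ be the coefficient of the lexicographically largest monomial in
$x$ of $\Delta$. Take a lexicographic Gr\"obner basis of the image of $Q$. Choose
$r$, and weights on the components of the target, so that in $\Delta_0$ and in
each element of this basis the leading term has more than twice the norm of the
rest. This is possible because finitely many inequalities of a term order can be
realized by weights.

Each step of the division algorithm then replaces a term by terms of at most half
its norm, as in Grauert's division theorem \cite{Gra}. Hence
\begin{equation}\label{division}
\text{every } v\in\operatorname{im}Q\text{ can be written } v=Qw
\text{ with }\|w\|\le c\|v\|.
\end{equation}
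Moreover $\Delta_0$ has no zero on $S=\{|y_i|=r_i\}$.

Fix a very general point $y^0\in S$. By linear algebra in each degree, the
$\sigma_i(y^0,\cdot)$ form a basis of the polynomial solutions of $P_{y^0}u=0$.
By (ii), they form a basis of the entire solutions. The spaces of solutions
holomorphic on a polydisc have dimension at most $s$, and decrease as the
polydisc grows. So, on a large enough polydisc, every solution is entire. Choose
$R$ that large, and such that the leading monomial in $x$ dominates $\Delta$.
Then $\Delta$ has no zero on $S\times T$, where $T=\{|x_j|=R_j\}$.

\medskip
{\it Step 3: the estimate.}
Let $u$ have degree at most $k$. On $S\times T$, the terms $D_jPu$ are
$O(\varepsilon)$, with $\varepsilon=k^N\|Pu\|$. Parametrize $T$ by
$x_j=R_je^{i\varphi_j}$, $0\le\varphi_j\le2\pi$. Let $\Psi(y,\varphi)$ be the
fundamental matrix of the homogeneous system, with $\Psi(y,0)=\mathrm{Id}$. It is
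analytic in $y$ near $S$. Put $\xi(y)=U(y,R)$. Variation of constants in
(\ref{pfaff}) gives
\begin{equation}\label{voc}
U=\Psi\xi+O(\varepsilon),\qquad u=G_0\Psi\xi+O(\varepsilon).
\end{equation}

Consider the following linear forms in $\zeta\in\C^s$, which depend analytically
on $y\in S$:
\begin{itemize}
\item the entries of $(\Psi(y,2\pi e_j)-\mathrm{Id})\zeta$, where $(e_j)$ is the
standard basis;
\item the Fourier coefficients of $\varphi\mapsto G_0\Psi\zeta$ having at least
one negative index.
\end{itemize}
Since $u$ is a polynomial, (\ref{voc}) shows that each of these forms is
$O(\varepsilon)$ on $\xi(y)$. They all vanish on the initial vectors
$\xi_1(y),\dots,\xi_g(y)$ of $\sigma_1,\dots,\sigma_g$.

A vector in their common kernel at $y^0$ defines a solution which is
single-valued near $T$ and extends to the polydisc. By Step 2, this kernel has
the basis $\xi_1(y^0),\dots,\xi_g(y^0)$. Select $s-g$ of the forms which are
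independent at $y^0$, and complete the $\xi_i$ by constant vectors to a basis at
$y^0$. Cramer's rule gives an analytic function $\vartheta$ on $S$, independent
of $u$ and with $\vartheta(y^0)\ne0$, such that
$\vartheta\xi=\sum_{i\le g}a_i(y)\xi_i+O(\varepsilon)$ for some functions $a_i$.
By (\ref{voc}),
$$\vartheta(y)\,u=\sum_{i\le g}a_i(y)\,\sigma_i+O(\varepsilon)
\qquad\text{on }S\times T .$$

The operators $1-J$ and $QJ$ kill the $\sigma_i$. Take Fourier coefficients in
$x$ and apply Lemma \ref{remez}. In degree $O(k)$, the norm $\|\cdot\|$ and the
maximum on the torus differ by at most a power of $k$. We get
$$\|u-Ju\|+\|QJu\|\le ck^N\|Pu\| .$$
By (\ref{division}), $QJu=Qw$ with $\|w\|\le c\|QJu\|$. Then
$Ju-w\in\mathcal K$, and $u'=u-Ju+w$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Most of the argument serves for both theorems. For Theorem \ref{th1}, put $I=0$.
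For Theorem \ref{th2}, let $I$ be the ideal $(y_1,\dots,y_q)$ of $A$.

\begin{prop}\label{estimate}
There are radii at most $\varepsilon_0$ and constants $c,N$ with the following
property. Let $\beta=\partial X+b\pi_0$, where $X\in C^1$ and $b\in I$ are
homogeneous of degree $k\ge1$. Then $\beta=\partial X'+b'\pi_0$, where
$X'\in C^1$ and $b'\in I$ are homogeneous of degree $k$ and
$$\|X'\|+\|b'\|\le ck^N\|\beta\| .$$
\end{prop}

\begin{proof}
When $I=0$, the unknown $b$ is omitted throughout.

Fix $M\ge M_0$ so large that Lemma \ref{split} applies and that
$F_{M+\kappa}C^1$ contains $\iota_\gamma\pi_0$ and all $H_w$, $w\in W$. This is
possible because, if $(e_i)$ is a basis of $W$, the $H_w$ lie in the $B$-span of
the $H_{e_i}$ and the $e_iH_{x_j}$. Fix $M'$ such that $F'=F_{M'}C^0$ contains
$W$ and $\gamma(G)$. Since $W$ is a direct summand, $F'/W$ is free. Let
$\varpi:F'\to F'/W$ be the projection.

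The unknowns of our system are $Y\in G$, a $2$-form $\Theta$ in the $dx_j$ with
coefficients in $B$, and $b\in B$. Put
$$P(Y,\Theta,b)=\big(\partial Y+\Theta^\sharp+b\pi_0,\ \ \varpi\gamma(Y),\ \
d_x\Theta,\ \ d_xb\big).$$
By (\ref{rules}), this is a homogeneous differential operator in $x$ between free
$B$-modules of finite rank. We check the assumptions of Proposition \ref{system}.

Fix a general $y$. The fibre $\Sigma=f^{-1}(y)$ is smooth, and the affine variety
$\Sigma^\circ=\Sigma\setminus\{p=0\}$ is symplectic by Lemma \ref{curve}. Consider
a formal or entire solution of $P_y(Y,\Theta,b)=0$. Then $b$ is constant and
$\Theta=d_x\theta$. The field $Z=Y+\theta^\sharp$ is a section of $T\C^n$ along
$\Sigma$, or along a formal neighbourhood of a curve in $\Sigma$. Since
$\gamma(H_{x_j})=0$, it satisfies
\begin{equation}\label{Z}
\partial Z+b\pi_0=0,\qquad\gamma(Z)=\sum_i g_i(x)e_i
\end{equation}
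for some functions $g_i$ of $x$. By (\ref{rules}), the functions $df_i(Z)$ are
locally constant.

\medskip
{\it Condition (i).}
Let $(y,x^0)\in V$, with fibre $\Gamma$. Put $\Lambda=\C[[x-x^0]]$, and let
$\widehat{\mathcal O}$ be the completion of $\C[\Sigma^\circ]$ along
$\Gamma^\circ$. By smoothness,
$\widehat{\mathcal O}\simeq\C[\Gamma^\circ][[x-x^0]]$. So its de Rham cohomology
is that of $\Gamma^\circ$, which is finite dimensional.

On a subspace of finite codimension of the formal solutions, the constants $b$
and $df_i(Z)$ vanish. Then $Z=\eta^\sharp$, where $\eta$ is a closed $1$-form
over $\widehat{\mathcal O}$. On a further subspace of finite codimension,
$\eta=du$ with $u\in\widehat{\mathcal O}$. By (\ref{Z}),
$\delta u\in W\otimes\Lambda$. Lemma \ref{curve}, applied order by order in
$x-x^0$, gives $u\in\Lambda$. Thus $Y+(\theta-d_xu)^\sharp=0$. The module
$F_MC^1\otimes\Lambda$ embeds in $\widehat{\mathcal O}^n$, since it does so
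modulo $x-x^0$. Lemma \ref{split} now gives $Y=0$ and $\theta=d_xu$, so
$\Theta=0$. Our subspace of finite codimension is zero, which proves (i).

\medskip
{\it Condition (ii).}
Let the solution be entire. As $\Sigma$ is affine and $f$ is a submersion along
it, there is an algebraic section $Z_0$ with $df_i(Z_0)=df_i(Z)$ for all $i$. On
$\Sigma^\circ$ we have $Z-Z_0=\eta^\sharp$, with $\eta$ holomorphic. The form
$d\eta$ is algebraic, because $(d\eta)^\sharp=-\partial Z_0-b\pi_0$. By
Grothendieck's theorem in degrees $2$ and $1$, $\eta$ is the sum of an algebraic
form and an exact holomorphic form. Hence
$$Z=Z_1+H_u,$$
with $Z_1$ algebraic and $u$ holomorphic on $\Sigma^\circ$.

Apply Lemma \ref{curve} to $\gamma(Z_1)$, at the generic point of
$\{y\}\times\C^{m-1}$. After moving the Hamiltonian field of a rational function
from $Z_1$ to $H_u$, we may assume that $\gamma(Z_1)\in W\otimes\C(x)$. All
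objects are now defined over a dense Zariski open set of values of $x$.

For such an $x$, with $(y,x)\in V$, the restriction of $\delta u=\gamma(Z-Z_1)$
to $\Gamma^\circ$ lies in the span of the $e_i$. So $du|_{\Gamma^\circ}$ is an
algebraic form. By Grothendieck's theorem, $u|_{\Gamma^\circ}$ is algebraic. By
Lemma \ref{curve}, it is constant. Thus $u$ depends only on $x$, and
$$Z_1=Y+(\theta-d_xu)^\sharp .$$
The section $Z_1$ is algebraic, and a basis of $F_MC^1$ restricts to independent
algebraic sections on each $\Gamma^\circ$. So the coordinates of $Z_1$ in this
basis are rational in $x$. Therefore $Y$ and $\Theta=d_x(\theta-d_xu)$ have
rational coefficients. Being entire, they are polynomial. This proves (ii).

\medskip
{\it Conclusion.}
Take the radii given by Proposition \ref{system}. Since $P$ is homogeneous, $u'$
may be taken homogeneous of the same degree when $u$ is homogeneous. A weighted
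dilation of the radii multiplies the norms in degree $k$ by a common factor, up
to fixed constants. So the estimate persists, and we may assume that all radii
are at most $\varepsilon_0$.

Let $\beta=\partial X+b\pi_0$. By Lemma \ref{split}, after subtracting a
Hamiltonian field from $X$, we have $w=\gamma(X)\in W$. Then
$$\cL X=\iota_\gamma\beta-b\,\iota_\gamma\pi_0+H_w ,$$
and the last two terms lie in $F_{M+\kappa}C^1$. By Lemma \ref{big},
$X_+=\tau_MX$ satisfies $\|X_+\|\le c\|\beta\|$.

Write $X=X_++Y+\theta^\sharp$, where $Y\in G$ and $\theta$ is a $1$-form in the
$dx_j$ with coefficients in $B$. Then $\gamma(X_+)=w-\gamma(Y)$ lies in $F'$, and
$$P(Y,d_x\theta,b)=\big(\beta-\partial X_+,\ -\varpi\gamma(X_+),\ 0,\ 0\big)$$
has norm at most $ck\|\beta\|$. Proposition \ref{system} provides a homogeneous
$(Y',\Theta',b')$ with the same image and with norm at most $ck^N\|\beta\|$. We
have $d_xb'=0$, so $b'\in I$. We also have $d_x\Theta'=0$, so radial integration
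gives $\Theta'=d_x\theta'$ with $\|\theta'\|\le c\|\Theta'\|$. Take
$X'=X_++Y'+\theta'^\sharp$.
\end{proof}

We fix these radii. The {\bf order} of a homogeneous function or vector field is
its degree, and the order of a homogeneous bivector is its degree minus $e$. For
a formal series with components $\psi_k$ of order $k$, put
$|\psi|_\rho=\sum\|\psi_k\|\rho^k$. Let $\mathcal G$ be the group of the
$\exp L_X$, where $X$ is a formal vector field of order at least $1$. Let
$\mathcal F$ be the set of the $(1+b)\pi_0$, where $b$ lies in the completion of
$I$. Given an integer $\nu\ge1$, we write $\equiv$ for equality modulo terms of
order at least $2\nu$.

We call $\pi\in\mathcal G\cdot\mathcal F$ {\bf normalized to order $\nu$} if
$\pi=a\pi_0+\beta$, where $a\in1+I$ has degree less than $\nu$ and $\beta$ has
order at least $\nu$.

\begin{lemm}\label{formal}
If $\pi=a\pi_0+\beta$ is normalized to order $\nu$, there are $X\in C^1$ and
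$b\in I$, with components of orders in $[\nu,2\nu)$, such that
\begin{equation}\label{hom}
L_X(a\pi_0)+\beta\equiv b\pi_0 .
\end{equation}
\end{lemm}

\begin{proof}
Write $(\exp L_X)\pi=\hat a\pi_0\in\mathcal F$. Suppose that the lowest component
$X_j$ of $X$ has order $j<\nu$. Comparing terms of order $j$ gives
$\partial X_j\in I\pi_0$. By (\ref{rules}) and Lemma \ref{casimir}, $X_j$ maps
$A$ into $A$. Hence $\exp(-L_{X_j})$ preserves $\mathcal F$. Composing with it
raises the order of $X$. So we may assume that $X$ has order at least $\nu$. Then
$\hat a\pi_0\equiv a\pi_0+\beta+L_X(a\pi_0)$. It remains to truncate $X$ and
$b=\hat a-a$.
\end{proof}

Consider the following property.
\begin{itemize}
\item[(S)] There are $c,N$, independent of $\pi$, $\nu$ and $\rho$, such that if
$|a-1|_\rho\le\frac12$ and $|\beta|_\rho\le1$ in Lemma \ref{formal}, then $X$ and
$b$ can be chosen with $|X|_\rho+|b|_\rho\le c\nu^N$.
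\end{itemize}
If $I=0$, equation (\ref{hom}) reads $\partial X\equiv-\beta$. Then (S) is
Proposition \ref{estimate}, applied in each degree. So Theorem \ref{th1} follows
from the next lemma.

\begin{lemm}\label{newton}
Assume (S). Let $\pi$ be holomorphic, with $\hat\phi^*\pi\in\mathcal F$. Then
$\phi^*\pi=a(f)\pi_0\in\mathcal F$, where $\phi$ and $a$ converge and $\phi$
agrees with $\hat\phi$ to any given order.
\end{lemm}

\begin{proof}
Fix $\nu_0$, as large as we wish, and put $\nu_s=2^s\nu_0$. Pull $\pi$ back by a
Taylor polynomial of $\hat\phi$ of high degree. We get a holomorphic structure
$\pi^{(0)}=a_0\pi_0+\beta_0$, normalized to order $\nu_0$. Choose $\rho_0>0$ with
$|a_0-1|_{\rho_0}\le\frac14$ and $|\beta_0|_{\rho_0}\le1$.

Let $\psi$ be a homogeneous function or bivector of order $k\ge0$. For $X$
homogeneous of order $j\ge1$, we have $\|L_X\psi\|\le c_0(j+k)\|X\|\|\psi\|$. So,
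if $X$ has orders in $[\nu,2\nu)$,
$$|L_X^i\psi|_\rho\le(c_0|X|_\rho)^i(k+2\nu)(k+4\nu)\cdots(k+2i\nu)\,|\psi|_\rho.$$
If $4\nu c_0|X|_\rho\le1$, the binomial series gives
$|(\exp L_X)\psi|_\rho\le2^{1+k/2\nu}|\psi|_\rho$. Hence, for every series $\psi$
of order at least $0$,
\begin{equation}\label{lie}
|(\exp L_X)\psi|_\rho\le2\,|\psi|_{2^{1/\nu}\rho}.
\end{equation}

Let $c,N$ be as in (S), and let $D\ge2$ be a large constant. Put
$$\lambda_s=(D\nu_s^{N+1})^{-1/\nu_s},\qquad\rho_{s+1}=\lambda_s^2\rho_s .$$
Since $\sum\nu_s^{-1}\log(D\nu_s^{N+1})<\infty$, the $\rho_s$ decrease to a limit
$\rho_\infty>0$.

Suppose that $\pi^{(s)}=a_s\pi_0+\beta_s$ is normalized to order $\nu_s$, with
$|a_s-1|_{\rho_s}\le\frac12$ and $|\beta_s|_{\rho_s}\le1$. Let $X_s,b_s$ be given
by (S). They have order at least $\nu_s$, so
$$|X_s|_{\lambda_s\rho_s}+|b_s|_{\lambda_s\rho_s}\le\frac{c}{D\nu_s}.$$
Put $\pi^{(s+1)}=(\exp L_{X_s})\pi^{(s)}$ and $a_{s+1}=a_s+b_s$. By (\ref{hom}),
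$\pi^{(s+1)}=a_{s+1}\pi_0+\beta_{s+1}$ is normalized to order $\nu_{s+1}$.

If $D\ge8c$, the bounds on $b_0,\dots,b_s$ give
$|a_{s+1}-1|_{\lambda_s\rho_s}\le\frac12$. If $D\ge4c_0c$, inequality (\ref{lie})
applies at the radius $\lambda_s\rho_s$. Since $2^{1/\nu_s}\lambda_s\le1$, it
gives $|\beta_{s+1}|_{\lambda_s\rho_s}\le5\|\pi_0\|+2$. Therefore
$$|\beta_{s+1}|_{\rho_{s+1}}\le\lambda_s^{2\nu_s}(5\|\pi_0\|+2)\le1$$
if $D$ is large. The induction continues.

Let $\Psi_s=\exp L_{X_s}\cdots\exp L_{X_0}$, and let $\Psi$ be its formal limit.
By (\ref{lie}), $|\Psi_sz_i|_{\rho_\infty}\le2^{s+1}|z_i|_{\rho_0}$. The
component of degree $k$ of $\Psi z_i$ is that of $\Psi_sz_i$ as soon as
$\nu_{s+1}>k$. So its norm is at most $ck\rho_\infty^{-k}$. Thus $\Psi$ is the
pull-back by a germ of holomorphic diffeomorphism, equal to the identity below
order $\nu_0$. We have $\Psi\pi^{(0)}=a\pi_0$, where $a=\lim a_s$ satisfies
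$|a-1|_{\rho_\infty}\le\frac12$. So $a$ is a convergent series in $y$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

By Lemma \ref{newton}, it is enough to prove (S) for $I=(y_1,\dots,y_q)$.
Multiplying all components of order $k$ by $\rho^k$ reduces us to $\rho=1$. We
write $[\,\cdot\,]$ for truncation to orders less than $2\nu$. Note that
$|a^{-1}|_1\le2$.

Take any $X,b$ given by Lemma \ref{formal}. Equation (\ref{hom}) reads
\begin{equation}\label{hom2}
a\,\partial X+X(a)\pi_0+\beta\equiv b\pi_0 .
\end{equation}
We first bound $X(a)$ modulo Casimirs. Divide by $a$ and contract with $df_i$. By
(\ref{rules}),
$$H_{X(f_i)}=\iota_{df_i}[a^{-1}\beta].$$
Lemma \ref{casimir}, applied in each degree, gives polynomials $v_i$ with
$X(f_i)-v_i\in A$ and $\|v_i\|\le c\nu^2$. Put
$h=\sum_i(\partial a/\partial y_i)\,v_i$. Then $h$ has order at least $\nu$, and
$$X(a)-h\in I,\qquad\|h\|\le c\nu^3 .$$

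With $g=[a^{-1}(X(a)-h-b)]\in I$, equation (\ref{hom2}) becomes
$$\partial X+g\pi_0=-[a^{-1}(\beta+h\pi_0)].$$
The right-hand side has norm at most $c\nu^3$. Proposition \ref{estimate},
applied in each degree, gives $X'$ and $g'\in I$, of orders in $[\nu,2\nu)$, with
$$\partial X'+g'\pi_0=\partial X+g\pi_0,\qquad\|X'\|+\|g'\|\le c\nu^N .$$
Contracting with $df_i$ shows that $(X'-X)(f_i)\in A$. Hence $X'(a)-h\in I$. Put
$b'=[X'(a)-h-ag']\in I$. Then $\|b'\|\le c\nu^N$, and
$$a\,\partial X'+X'(a)\pi_0+\beta\equiv\big(X'(a)-h-ag'\big)\pi_0
\equiv b'\pi_0 .$$
So $(X',b')$ solves (\ref{hom}) with the required bound. This proves (S), and
Theorem \ref{th2}. \qed

\begin{thebibliography}{99}
\bibitem{Bri} E. Brieskorn, Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen, {\it Manuscripta Math.} 2 (1970).
\bibitem{Bru} A. D. Bruno, Analytical form of differential equations,
{\it Trans. Moscow Math. Soc.} 25 (1971) and 26 (1972).
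\bibitem{Conn} J. Conn, Normal forms for analytic Poisson structures,
{\it Ann. of Math.} 119 (1984); correction, 121 (1985).
\bibitem{DM} J.-P. Dufour, J.-C. Molinier, Une nouvelle famille d'alg\`ebres de
Lie non d\'eg\'en\'er\'ees, {\it Indag. Math.} 6 (1995).
\bibitem{DZh} J.-P. Dufour, M. Zhitomirskii, Classification of nonresonant
Poisson structures, {\it J. London Math. Soc.} 60 (1999).
\bibitem{DZ} J.-P. Dufour, N. T. Zung, Nondegeneracy of the Lie algebra
$\mathfrak{aff}(n)$, arXiv:math/0208036.
\bibitem{EF} D. Eisenbud, E. Frenkel, appendix to M. Musta\c t\u a, Jet schemes
of locally complete intersection canonical singularities, {\it Invent. Math.} 145
(2001).
\bibitem{Gra} H. Grauert, \"Uber die Deformation isolierter Singularit\"aten
analytischer Mengen, {\it Invent. Math.} 15 (1972).
\bibitem{Gre} G.-M. Greuel, Der Gau\ss-Manin-Zusammenhang isolierter
Singularit\"aten von vollst\"andigen Durchschnitten, {\it Math. Ann.} 214 (1975).
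\bibitem{Gro} A. Grothendieck, On the de Rham cohomology of algebraic varieties,
{\it Publ. Math. IH\'ES} 29 (1966).
\bibitem{Kos} B. Kostant, Lie group representations on polynomial rings,
{\it Amer. J. Math.} 85 (1963).
\bibitem{Mol} J.-C. Molinier, {\it Lin\'earisation de structures de Poisson},
thesis, Montpellier, 1993.
\bibitem{Rais} M. Ra\"is, L'indice des produits semi-directs
$E\times_\rho\mathfrak g$, {\it C. R. Acad. Sci. Paris} 287 (1978).
\bibitem{RT} M. Ra\"is, P. Tauvel, Indice et polyn\^omes invariants pour
certaines alg\`ebres de Lie, {\it J. reine angew. Math.} 425 (1992).
\bibitem{SST} M. Saito, B. Sturmfels, N. Takayama, {\it Gr\"obner deformations of
hypergeometric differential equations}, Springer, 2000.
\bibitem{Sto1} L. Stolovitch, Singular complete integrability,
{\it Publ. Math. IH\'ES} 91 (2000).
\bibitem{Sto2} L. Stolovitch, Sur les structures de Poisson singuli\`eres,
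arXiv:math/0402312.
\bibitem{Vey} J. Vey, Sur le lemme de Morse, {\it Invent. Math.} 40 (1977).
\bibitem{Wei} A. Weinstein, The local structure of Poisson manifolds,
{\it J. Differential Geom.} 18 (1983).
\bibitem{Z1} N. T. Zung, Levi decomposition of analytic Poisson structures and
Lie algebroids, {\it Topology} 42 (2003).
\bibitem{Z2} N. T. Zung, A geometric proof of Conn's linearization theorem for
analytic Poisson structures, arXiv:math/0207263.
\end{thebibliography}
\end{document}
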